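\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Neumann problem in hyperbolic space]{A short proof of solvability of the Neumann problem for Hessian equations in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weng's existence and uniqueness theorem for the Neumann problem for the $k$-Hessian equation on strictly static convex domains in hyperbolic space, under the original hypotheses. The proof rests on a single a priori estimate, which is linear in the data. No test function for the gradient is needed, and the interior analysis of third derivatives is replaced by differentiation along a suitable Killing field.
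\end{abstract}

\maketitle

\section{Introduction}

Neumann problems have been a tool for geometric inequalities since Reilly \cite{Reilly} derived Minkowski's inequality from one. In Euclidean space, the Neumann problem for the Monge--Amp\`ere equation was solved by Lions--Trudinger--Urbas \cite{LTU}. The $k$-Hessian equation was treated on balls by Trudinger \cite{Tru} and on uniformly convex domains by Ma--Qiu \cite{MQ}. Qiu--Xia \cite{QX} then allowed an unknown additive constant in the boundary data, and Lyu \cite{Lyu} has recently lowered the regularity required of the domain and the data.

In hyperbolic space the natural operators involve a static potential. Let $(\HH^n,g)$ have curvature $-1$, fix $p\in\HH^n$, and put $V=\cosh\dist(p,\cdot)$. For a bounded domain $\Omega$ with boundary $\Sigma$, outward unit normal $\nu$ and second fundamental form $h(Y,Y')=\langle\nabla_Y\nu,Y'\rangle$, write
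\[
 A[u]=\nabla^2u-ug,\qquad q=\frac{V_\nu}{V},\qquad B_Vu=u_\nu-qu .
\]
The domain is \emph{strictly static convex} if $h>qg_\Sigma$ on $\Sigma$. A function $u$ is \emph{$k$-admissible} if the eigenvalues of $A[u]$ lie in the G\aa rding cone $\Gamma_k$ at every point of $\bar\Omega$. Xia \cite{Xia} used the linear problem for the pair $(\tr A,B_V)$ to prove a weighted Minkowski inequality. The fully nonlinear problem was solved by Weng, who applied it to weighted Alexandrov--Fenchel inequalities.

\begin{thm}[{Weng \cite[Theorem~1.1]{Weng}}]\label{thm:main}
Let $n\ge2$, $1\le k\le n$ and $0<\alpha_0<1$. Suppose that $\Omega\Subset\HH^n$ is a connected, strictly static convex domain of class $C^{4,\alpha_0}$ which contains $p$. Given $0<f\in C^2(\bar\Omega)$ and $\varphi\in C^3(\Sigma)$, there is exactly one $\lambda\in\RR$ such that
\begin{equation}\label{eq:main}
\begin{cases}
 \sigma_k(\nabla^2u-ug)=f&\text{in }\Omega,\\
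 u_\nu=\dfrac{V_\nu}{V}u+\lambda+\varphi&\text{on }\Sigma
\end{cases}
\end{equation}
has a $k$-admissible solution $u\in C^{3,\alpha}(\bar\Omega)$ for some $\alpha\in(0,\alpha_0]$. The solution is unique up to adding a multiple of $V$.
\end{thm}

Our purpose is to give a much shorter proof. We deduce the theorem from the following estimate, in which $F=\sigma_k^{1/k}$.

\begin{thm}\label{thm:estimate}
Let $p\in\HH^n$ be arbitrary, and let $\Omega\Subset\HH^n$ be a connected $C^{4,\alpha_0}$ domain with
\begin{equation}\label{eq:convex}
 h>0\quad\text{and}\quad h>qg_\Sigma\qquad\text{on }\Sigma .
\end{equation}
There is $C=C(n,k,\Omega,V)$ with the following property. If $\psi\in C^2(\bar\Omega)$, $b\in C^3(\Sigma)$, and $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ is a $k$-admissible solution of
\begin{equation}\label{eq:general}
 F(A[u])=\psi\ \text{ in }\Omega,\qquad B_Vu=b\ \text{ on }\Sigma,\qquad \int_\Omega\frac uV=0,
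\end{equation}
then
\[
 \|u\|_{C^2(\bar\Omega)}\le C\bigl(\|\psi\|_{C^2(\bar\Omega)}+\|b\|_{C^3(\Sigma)}\bigr).
\]
\end{thm}

\begin{rem}\
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The assumption $p\in\Omega$ serves only to give $h>0$; see Lemma~\ref{lem:convex}. Our proof therefore also covers the extension of Theorem~\ref{thm:main} to arbitrary poles under \eqref{eq:convex}, stated in \cite[Remark~1.1(3)]{Weng}.
\item The constant in Theorem~\ref{thm:estimate} does not depend on a positive lower bound for $\psi$.
\end{enumerate}
\end{rem}

We now outline the proof and compare it with that of \cite{Weng}, the only earlier one we know. If Theorem~\ref{thm:estimate} fails, then by homogeneity there are solutions with $\|u\|_{C^2}=1$ whose data tend to zero. One integration by parts shows that they tend to zero in $C^1$. This replaces the gradient and oscillation estimates \cite[Lemma~3.2 and Proposition~3.1]{Weng}, and it makes all lower order terms negligible in the rest of the argument. The integral identity is the one used in \cite{Weng} for the oscillation. Obtaining first derivative bounds from second derivative bounds by compactness is familiar from complex Hessian equations \cite{DK}; in our setting no Liouville theorem is required.

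As in \cite{LTU,MQ,Weng}, we next reduce the estimate to the double normal derivative on $\Sigma$, by maximizing the largest eigenvalue of a corrected Hessian. The correction and the computation at a boundary maximum are taken from those papers, and our weight $V^\gamma$, $\gamma>1$, is modelled on the weight $(-u)^\gamma$ of \cite{Weng}. The longest part of Weng's proof concerns an interior maximum. There the bad terms produced by the weight are absorbed by third order terms, which requires splitting the spectrum and comparing the eigenvectors of two noncommuting tensors \cite[Lemmas~3.3 and~3.4]{Weng}. We instead test the corrected Hessian on a Killing field $Z$ chosen at the maximum point. Differentiation along Killing fields is a classical device in boundary estimates \cite{CNS,GS}. The new point is the choice of $Z$: it points in the maximizing direction, and $|Z|=V$ on the totally geodesic hypersurface orthogonal to that direction. The equation then enters only through concavity, and no eigenvalue is differentiated.

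Finally, the double normal derivative is estimated by a barrier argument of Ma--Qiu \cite{MQ}, in the simplified form found by Lyu \cite[Lemma~2.2]{Lyu} in Euclidean space. Lyu's inequality, which we reprove as Lemma~\ref{lem:algebra}, removes the case distinctions of \cite[Proposition~3.2]{Weng}. The bound for $\lambda$ and the continuity method are standard and follow \cite{Weng}. No result of \cite{Weng,MQ,Lyu} is used without proof.

\bigskip
\noindent\textit{Organization.} Section~\ref{sec:prelim} contains the algebraic and geometric preliminaries and the standard regularity theory that we quote. Both theorems are proved in Section~\ref{sec:estimates}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary symmetric polynomial}

Let $\Gamma_k=\{a\in\RR^n:\sigma_j(a)>0\text{ for }1\le j\le k\}$. We write $A\in\Gamma_k$ if the eigenvalue vector $a$ of the symmetric matrix $A$ lies in $\Gamma_k$. The following facts are classical \cite{CNS,LinT}. The matrices in $\Gamma_k$ form an open convex cone. On it $F$ is smooth, concave and homogeneous of degree one, $F$ tends to zero at its boundary, and $F^{ij}=\partial F/\partial A_{ij}$ is positive definite. If $a\in\Gamma_k$ and $k\ge2$, then $\sigma_{k-1}(a|i)>0$ and $\sigma_{k-2}(a|ij)>0$ for $i\ne j$, where the bar indicates deleted entries.

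In an orthonormal frame diagonalizing $A$, the matrix $(F^{ij})$ is diagonal, with entries $F_i$. Put
\[
 \cF=\sum_iF_i,\qquad \cE=\sum_iF_ia_i^2,\qquad \sL=F^{ij}\nabla_{ij}.
\]
Homogeneity, concavity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:basic}
 F^{ij}A_{ij}=F(A),\qquad \cF\ge F(g)\ge1,\qquad \sum_iF_i|a_i|\le\sqrt{\cE\cF}.
\end{equation}

The next inequality and its proof are due to Lyu \cite[(2.6)]{Lyu}.

\begin{lem}\label{lem:algebra}
If $A\in\Gamma_k$ and $|\xi|=1$, then $\cE\le(4n+1)|A|^2F^{ij}\xi_i\xi_j$.
\end{lem}

\begin{proof}
The case $k=1$ is trivial. For $k\ge2$, set $G_j=\sigma_{k-1}(a|j)$ and $G_{ij}=\sigma_{k-2}(a|ij)$, and fix $i$. Since $\sigma_k(a|i)+a_iG_i=\sigma_k(a)>0$,
\[
 \sum_{j\ne i}a_j^2G_{ij}=\sigma_1(a|i)G_i-k\sigma_k(a|i)\le\bigl(\sigma_1(a|i)+ka_i\bigr)G_i\le2n|a|G_i .
\]
For $j\neq i$ we have $G_j=G_i+(a_i-a_j)G_{ij}\le G_i+2|a|G_{ij}$. Hence $\sum_ja_j^2G_j\le(4n+1)|a|^2G_i$. The vector $(F_j)$ is a positive multiple of $(G_j)$, so $\cE\le(4n+1)|A|^2\min_iF_i$.
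\end{proof}

\subsection{The static potential}

Realize $\HH^n$ as the hyperboloid in Minkowski space, with $p=(1,0)$. The coordinate functions are then $V,x_1,\dots,x_n$. If $\ell$ and $\ell'$ are restrictions of linear functions, then
\begin{equation}\label{eq:linear}
 \nabla^2\ell=\ell g,\qquad \langle\nabla\ell,\nabla\ell'\rangle-\ell\ell'\ \text{ is constant}.
\end{equation}
In particular $|\nabla V|^2=V^2-1$, so $|q|<1$, and $\langle\nabla x_i,\nabla V\rangle=x_iV$. For any function $v$,
\begin{equation}\label{eq:quotient}
\begin{gathered}
 A[Vv]=V\nabla^2v+\mathrm dV\otimes\mathrm dv+\mathrm dv\otimes\mathrm dV,\\
 V\tr A[Vv]=\dive(V^2\nabla v),\qquad B_V(Vv)=Vv_\nu .
\end{gathered}
\end{equation}
Along $\Sigma$ we shall use the formula $\nabla^2_\Sigma v=\nabla^2v|_{T\Sigma}-v_\nu h$.

The following lemma is \cite[Lemma~2.2]{Weng}, and comes from the projection method of \cite{HLWX}.

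\begin{lem}\label{lem:convex}
The hypotheses of Theorem~\ref{thm:main} imply $q>0$, and hence \eqref{eq:convex}.
\end{lem}

\begin{proof}
The map $\pi=(x_1,\dots,x_n)$ is a diffeomorphism onto $\RR^n$. Given $z\in\Sigma$, let $\eta$ be the outward Euclidean normal of $\pi(\Omega)$ at $\pi(z)$, and put $\ell=\eta\cdot\pi$. At $z$ we have $\nabla\ell=\ell_\nu\nu$ with $\ell_\nu>0$, so the identity $\langle\nabla\ell,\nabla V\rangle=\ell V$ gives $\ell=q\ell_\nu$. Thus
\[
 \nabla_\Sigma^2\ell=\ell g_\Sigma-\ell_\nu h=-\ell_\nu(h-qg_\Sigma)<0\qquad\text{at }z.
\]
As $z$ is arbitrary, the closed connected set $\pi(\bar\Omega)$ is locally convex, and so it is convex by the Tietze--Nakajima theorem \cite{Val}. It contains $\pi(p)=0$ in its interior. Therefore $\ell(z)>0$, that is, $q(z)>0$.
\end{proof}

The Ricci identity on $\HH^n$ reads $u_{ijl}-u_{ilj}=u_lg_{ij}-u_jg_{il}$. Equivalently, $\nabla A[u]$ is totally symmetric (the Codazzi property).

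\begin{lem}\label{lem:diff}
Let $u\in C^4(\Omega)$ satisfy $A[u]\in\Gamma_k$ and $F(A[u])=\psi$. Then
\begin{equation}\label{eq:first}
 \sL u=\psi+u\cF,\qquad F^{ij}u_{lij}=\psi_l+F^{lj}u_j,
\end{equation}
and for every Killing field $Z$,
\begin{equation}\label{eq:killing}
 \sL(ZZu)\ge\cF\,ZZu+ZZ\psi .
\end{equation}
\end{lem}

\begin{proof}
The first identity follows from \eqref{eq:basic}, and the second from $u_{lij}=\nabla_lA_{ij}+u_jg_{li}$. The flow $\Phi_t$ of $Z$ consists of isometries, so $F(A[u\circ\Phi_t])=\psi\circ\Phi_t$. Differentiating twice at $t=0$ and using concavity gives $F^{ij}A[ZZu]_{ij}\ge ZZ\psi$, which is \eqref{eq:killing}.
\end{proof}

\subsection{Higher regularity}

We quote the following standard result, which is also used in \cite{Weng}. It involves no convexity of $\Omega$.

\begin{prop}\label{prop:regularity}
Let $\Sigma\in C^{4,\alpha_0}$, $0<\psi\in C^2(\bar\Omega)\cap C^\infty(\Omega)$ and $b\in C^3(\Sigma)$. Let $u$ be a $k$-admissible solution of \eqref{eq:general} whose second derivatives are H\"older continuous on $\bar\Omega$. Then $u\in C^\infty(\Omega)$ and
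\[
 \|u\|_{C^{3,\alpha}(\bar\Omega)}\le C,
\]
where $\alpha\in(0,\alpha_0]$ and $C$ depend only on $n,k,\Omega,V$ and upper bounds for $\|u\|_{C^2}$, $\|\psi\|_{C^2}$, $\|b\|_{C^3}$ and $1/\min\psi$.
\end{prop}

Indeed, under these bounds $A[u]$ stays in a fixed compact convex subset of $\Gamma_k$. In the ball model, \eqref{eq:general} is therefore a concave, uniformly elliptic equation with a linear, uniformly oblique boundary condition. For such problems Lieberman--Trudinger \cite[Theorem~6.2 and p.~544]{LT} bound the $C^{2,\alpha}(\bar\Omega)$ norm in terms of the $C^2(\bar\Omega)$ norm. The other assertions follow by applying linear Schauder theory to difference quotients \cite[Section~6.7 and Lemma~17.16]{GT}.

\section{A priori estimates}\label{sec:estimates}

Suppose that Theorem~\ref{thm:estimate} is false. Since \eqref{eq:general} is homogeneous of degree one in $(u,\psi,b)$, there is a sequence of $k$-admissible solutions with
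\begin{equation}\label{eq:sequence}
 \|u\|_{C^2(\bar\Omega)}=1,\qquad \|\psi\|_{C^2(\bar\Omega)}+\|b\|_{C^3(\Sigma)}\to0 .
\end{equation}
We work with this sequence until the end of Section~\ref{sec:normal}, omitting its index, and we write
\[
 A=A[u],\qquad M=\max_\Sigma|A(\nu,\nu)| .
\]
The symbol $o(1)$ denotes a quantity which tends to zero uniformly along the sequence. Positive constants $c$, $C$ depend only on $n,k,\Omega,V$, and inequalities are asserted for all sufficiently late terms of the sequence. Note that $|A|\le C$. We shall show first that $M$ cannot tend to zero, and then that it does.

\subsection{The gradient estimate}

\begin{lem}\label{lem:gradient}
We have $\|u\|_{C^1(\bar\Omega)}=o(1)$. The maximum over $\bar\Omega$ of the largest eigenvalue of $A$ is at least $c$.
\end{lem}

\begin{proof}
Put $v=u/V$. By \eqref{eq:quotient} and the divergence theorem,
\begin{equation}\label{eq:flux}
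 \int_\Omega V\tr A=\int_\Sigma Vb .
\end{equation}
Since $\tr A>0$, it follows that
\[
 \int_\Omega V^2|\nabla v|^2=\int_\Sigma vVb-\int_\Omega vV\tr A\le2\|v\|_{C^0}\int_\Sigma V|b|=o(1).
\]
The functions $v$ are bounded in $C^2(\bar\Omega)$, hence precompact in $C^1(\bar\Omega)$. Every limit has zero gradient and zero mean, and so vanishes. This proves the first claim. By \eqref{eq:sequence} we then have $\max|A|\ge c$. The second claim follows, because $\tr A>0$ bounds $|A|$ by a dimensional multiple of the largest eigenvalue.
\end{proof}

By a \emph{first order expression} we mean a function
\[
 w=P^lu_l+Qu+e,
\]
where the vector field $P$ and the functions $Q$, $e$ may vary along the sequence, and satisfy $\|P\|_{C^2}+\|Q\|_{C^2}\le C$ and $\|e\|_{C^2}=o(1)$ on the region considered.

\begin{lem}\label{lem:lower}
Every first order expression satisfies
\begin{equation}\label{eq:Lw}
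 w=o(1),\qquad |\sL w|\le C\sqrt{\cE\cF}+o(1)\cF .
\end{equation}
Moreover,
\begin{equation}\label{eq:Lgrad}
 \bigl\||\nabla u|^2\bigr\|_{C^1}=o(1),\qquad \sL|\nabla u|^2=2\cE+o(1)\cF .
\end{equation}
\end{lem}

\begin{proof}
The two $o(1)$ bounds follow from Lemma~\ref{lem:gradient} and $|\nabla^2u|\le1$. By \eqref{eq:first} and $\cF\ge1$, both $\sL u$ and $F^{ij}u_{lij}$ are $o(1)\cF$. Also $\nabla^2u=A+o(1)$. The product rule therefore gives
\[
 \sL w=2F^{ij}(\nabla_iP^l)A_{lj}+o(1)\cF,\qquad
 \sL|\nabla u|^2=2F^{ij}A_{li}A_{lj}+o(1)\cF .
\]
Now diagonalize $A$ and use \eqref{eq:basic}.
\end{proof}

\subsection{Global $C^2$ estimate}

\begin{lem}\label{lem:reduction}
$M$ does not tend to zero.
\end{lem}

\begin{proof}
Suppose that $M=o(1)$. By strict static convexity we can fix $\gamma\in(1,2)$ with
\begin{equation}\label{eq:gamma}
 2h-(\gamma+1)qg_\Sigma\ge c\,g_\Sigma\qquad\text{on }\Sigma .
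\end{equation}
Differentiating $u_\nu=qu+b$ in a tangential direction $\tau$ gives
\begin{equation}\label{eq:mixed}
 A(\tau,\nu)=\mu(\tau),\qquad
 \mu:=-(h-qg_\Sigma)(\nabla_\Sigma u,\cdot)+u\,\mathrm d_\Sigma q+\mathrm d_\Sigma b .
\end{equation}
Set $\mu(\nu)=0$ and $S=\nu^\flat\otimes\mu+\mu\otimes\nu^\flat$ along $\Sigma$. This symmetric tensor has the form
\[
 S=\mathcal P(\nabla u)+u\,\mathcal Q+\mathcal D,
\]
where $\mathcal P$ and $\mathcal Q$ are fixed $C^2$ tensors and $\|\mathcal D\|_{C^2}=o(1)$. Extend these three coefficients to $\bar\Omega$, keeping their symmetry and these bounds, and define $S$ on $\bar\Omega$ by the same formula. Put
\[
 T=A-S+N|\nabla u|^2g .
\]
The constant $N>0$ will be fixed at the end. The terms $o(1)$ may depend on $N$, but $c$ and $C$ do not. We have $T=A+o(1)$ on $\bar\Omega$.

On $\Sigma$, \eqref{eq:mixed} and $M=o(1)$ give $\nabla_\nu\nabla u=o(1)$, and hence $\nabla_\nu S=o(1)$. Together with \eqref{eq:Lgrad}, this yields
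\begin{equation}\label{eq:Tboundary}
 T(\tau,\nu)=0,\qquad T(\nu,\nu)=o(1),\qquad \nabla_\nu T=\nabla_\nu A+o(1)\qquad\text{on }\Sigma .
\end{equation}

Let $(x_0,\xi)$ maximize $V(x)^\gamma\,T_x(\xi,\xi)$ over all $x\in\bar\Omega$ and unit vectors $\xi$ at $x$. Put $\Lambda=T_{x_0}(\xi,\xi)$. Then $T\xi=\Lambda\xi$, and Lemma~\ref{lem:gradient} gives
\begin{equation}\label{eq:eigen}
 c\le\Lambda\le C,\qquad A\xi=\Lambda\xi+o(1).
\end{equation}

\medskip
\noindent{\it Case 1: $x_0\in\Sigma$.}
By \eqref{eq:Tboundary}, $\nu$ is an eigenvector of $T$ with eigenvalue $o(1)$. This eigenvalue differs from $\Lambda$, so $\xi$ is tangential. Transport $\xi$ in parallel along the normal geodesic. Maximality, \eqref{eq:Tboundary} and the Codazzi property give
\begin{equation}\label{eq:hopf}
 0\le\gamma q\Lambda+(\nabla_\nu T)(\xi,\xi)=\gamma q\Lambda+(\nabla_\xi A)(\xi,\nu)+o(1).
\end{equation}
Differentiating \eqref{eq:mixed} along $\Sigma$, we find
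\[
 (\nabla_\xi A)(\xi,\nu)=(\nabla^\Sigma_\xi\mu)(\xi)-A(\xi,h\xi)+h(\xi,\xi)A(\nu,\nu).
\]
Since $\nabla_\Sigma^2u=A|_{T\Sigma}+o(1)$, the definition of $\mu$ gives
\[
 (\nabla^\Sigma_\xi\mu)(\xi)=-A(\xi,h\xi-q\xi)+o(1).
\]
By \eqref{eq:eigen} and $M=o(1)$, inequality \eqref{eq:hopf} becomes
\[
 0\le\Lambda\bigl((\gamma+1)q-2h(\xi,\xi)\bigr)+o(1).
\]
This contradicts \eqref{eq:gamma} and $\Lambda\ge c$.

\medskip
\noindent{\it Case 2: $x_0\in\Omega$.}
Let $\ell$ be the Minkowski product with $\xi$, so that $\ell(x_0)=0$ and $\nabla\ell(x_0)=\xi$. Define
\[
 Z=V\nabla\ell-\ell\,\nabla V .
\]
By \eqref{eq:linear}, $\nabla Z^\flat=\mathrm dV\otimes\mathrm d\ell-\mathrm d\ell\otimes\mathrm dV$ is skew, so $Z$ is a Killing field. Also $Z(x_0)=V(x_0)\xi$. With $s=\langle\xi,\nabla V(x_0)\rangle$, \eqref{eq:linear} gives $|\nabla\ell|^2=1+\ell^2$ and $\langle\nabla\ell,\nabla V\rangle=\ell V+s$. Hence $|Z|^2=V^2-\ell(2sV+\ell)$, that is,
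\[
 V^{-\gamma}|Z|^2=V^{2-\gamma}+\ell R,\qquad R:=-V^{-\gamma}(2sV+\ell).
\]
Since $(x_0,\xi)$ lies in a compact set, $Z$ and $R$ are bounded by $C$ in $C^3(\bar\Omega)$.

The choice of $(x_0,\xi)$ implies
\[
 T(Z,Z)\le V(x_0)^\gamma\Lambda\,\bigl(V^{2-\gamma}+\ell R\bigr)\qquad\text{in }\Omega,
\]
with equality at $x_0$. Therefore
\begin{equation}\label{eq:touch}
 \sL\bigl(T(Z,Z)\bigr)\le V^\gamma\Lambda\,\sL\bigl(V^{2-\gamma}+\ell R\bigr)\qquad\text{at }x_0 .
\end{equation}
We estimate both sides at $x_0$.

For the right hand side, $\sL V=V\cF$ and the concavity of $t\mapsto t^{2-\gamma}$ give $\sL V^{2-\gamma}\le(2-\gamma)V^{2-\gamma}\cF$. Both $\ell$ and $\nabla^2\ell$ vanish at $x_0$. In a frame diagonalizing $A$, \eqref{eq:eigen} and \eqref{eq:basic} thus give
\[
 \Lambda\,\sL(\ell R)=2\sum_iF_i\,\Lambda\xi_iR_i=2\sum_iF_ia_i\xi_iR_i+o(1)\cF\le C\sqrt{\cE\cF}+o(1)\cF .
\]
Consequently
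\begin{equation}\label{eq:upper}
 \sL\bigl(T(Z,Z)\bigr)\le(2-\gamma)V^2\Lambda\cF+C\sqrt{\cE\cF}+o(1)\cF .
\end{equation}

For the left hand side, write
\[
 T(Z,Z)=ZZu+w+N|Z|^2|\nabla u|^2,\qquad w:=-(\nabla_ZZ)u-|Z|^2u-S(Z,Z).
\]
Here $w$ is a first order expression. In particular $ZZu=V^2\Lambda+o(1)$ at $x_0$. Applying \eqref{eq:killing}, \eqref{eq:Lw} and \eqref{eq:Lgrad} to the three terms, we obtain
\begin{equation}\label{eq:lower}
 \sL\bigl(T(Z,Z)\bigr)\ge V^2\Lambda\cF-C\sqrt{\cE\cF}+2NV^2\cE-o(1)\cF .
\end{equation}

Since $V\ge1$, $\Lambda\ge c$ and $\gamma>1$, \eqref{eq:upper} and \eqref{eq:lower} give
\[
 c_1\cF+2N\cE\le C_1\sqrt{\cE\cF}+o(1)\cF,
\]
with $c_1,C_1>0$ independent of $N$. Take $N=C_1^2/(4c_1)$. Then $C_1\sqrt{\cE\cF}\le\frac12c_1\cF+2N\cE$, so $\frac12c_1\le o(1)$. This contradiction proves the lemma.
\end{proof}

\subsection{Double normal derivative estimate}\label{sec:normal}

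\begin{lem}\label{lem:normal}
$M$ tends to zero.
\end{lem}

\begin{proof}
Let $d=\dist(\cdot,\Sigma)$ and $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$. Since $h>0$, there are $\delta_0,c_0>0$ such that $d\in C^4(\bar\Omega_{\delta_0})$ and
\[
 -\nabla^2d\ge2c_0\,(g-\nabla d\otimes\nabla d)\qquad\text{in }\Omega_{\delta_0}.
\]
Extend $q$ and $b$ constantly along the normal geodesics, and consider the first order expression
\[
 w=-\langle\nabla d,\nabla u\rangle-qu-b\qquad\text{in }\bar\Omega_{\delta_0}.
\]
On $\Sigma$ we have $w=0$ and $w_\nu=A(\nu,\nu)+o(1)$.

Fix $\varepsilon>0$. Lemma~\ref{lem:algebra} gives $\cE\le CF^{ij}d_id_j$. By \eqref{eq:Lw} and Young's inequality, there is $\beta\ge\max\{c_0,1/(4\delta_0)\}$, depending on $\varepsilon$ but fixed along the sequence, such that
\[
 |\sL w|\le\varepsilon\bigl(c_0\cF+\beta F^{ij}d_id_j\bigr).
\]
Put $\delta=1/(4\beta)$ and $\rho=-d+\beta d^2$. In $\Omega_\delta$,
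\[
 \nabla^2\rho=-(1-2\beta d)\nabla^2d+2\beta\,\nabla d\otimes\nabla d\ge c_0g+\beta\,\nabla d\otimes\nabla d,
\]
so $\sL(\varepsilon\rho\pm w)\ge0$. The functions $\varepsilon\rho\pm w$ vanish on $\Sigma$, and on $\{d=\delta\}$ they equal $-\frac34\varepsilon\delta+o(1)<0$. By the maximum principle they are nonpositive in $\Omega_\delta$. Their outward derivatives $\varepsilon\pm w_\nu$ on $\Sigma$ are therefore nonnegative. Thus $M\le\varepsilon+o(1)$ for every $\varepsilon>0$.
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:normal} contradict each other. No sequence satisfying \eqref{eq:sequence} exists, and Theorem~\ref{thm:estimate} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:convex}, condition \eqref{eq:convex} holds. Put $\psi=f^{1/k}$, which is positive and belongs to $C^2(\bar\Omega)$.

\medskip
\noindent\emph{Step 1. Uniqueness.}
Let $(a^{ij})$ be continuous and positive definite on $\bar\Omega$. Suppose that $v\in C^2(\bar\Omega)$ and $\theta\in\RR$ satisfy
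\begin{equation}\label{eq:kernel}
 a^{ij}(Vv_{ij}+2V_iv_j)=0\ \text{ in }\Omega,\qquad Vv_\nu=\theta\ \text{ on }\Sigma .
\end{equation}
Then $v$ is constant and $\theta=0$. Otherwise the strong maximum principle and Hopf's lemma would give $\theta>0$ at a maximum of $v$ and $\theta<0$ at a minimum.

Now let $(u_1,\lambda_1)$ and $(u_2,\lambda_2)$ be admissible solutions of \eqref{eq:main}. By \eqref{eq:quotient}, $v=(u_1-u_2)/V$ and $\theta=\lambda_1-\lambda_2$ satisfy \eqref{eq:kernel}, where $a^{ij}$ is the average of $F^{ij}$ over the segment from $A[u_2]$ to $A[u_1]$. This proves both uniqueness statements.

\medskip
\noindent\emph{Step 2. The bound for $\lambda$.}
Every admissible solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:lambda}
 |\lambda|\le\max\psi+\max|\varphi| .
\end{equation}
Indeed, \eqref{eq:flux} gives $\int_\Sigma V(\lambda+\varphi)>0$, which proves the lower bound. For the upper bound, take $m>\max\psi$ and $v=(u+m)/V$. At an interior minimum of $v$, \eqref{eq:quotient} would give $A[u]\ge mg$, and so $\psi\ge m$, which is false. The minimum therefore lies on $\Sigma$, where $0\ge Vv_\nu=\lambda+\varphi-mq$. Since $q<1$, letting $m\downarrow\max\psi$ proves \eqref{eq:lambda}.

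\medskip
\noindent\emph{Step 3. Existence.}
Assume first that $\psi$ is smooth. For $t\in[0,1]$ consider
\begin{equation}\label{eq:path}
 F(A[u])=(1-t)F(g)+t\psi,\qquad B_Vu=\lambda+(1-t)q+t\varphi,\qquad\int_\Omega\frac uV=0 .
\end{equation}
Let $I$ be the set of $t$ for which \eqref{eq:path} has an admissible solution $(u,\lambda)\in C^3(\bar\Omega)\times\RR$. Then $0\in I$: take $\lambda=0$ and $u=-1+mV$, with the constant $m$ fixed by the integral condition.

By Proposition~\ref{prop:regularity}, the solutions of \eqref{eq:path} are smooth in $\Omega$. Step~2, Theorem~\ref{thm:estimate} and Proposition~\ref{prop:regularity} then give
\begin{equation}\label{eq:uniform}
 |\lambda|+\|u\|_{C^{3,\alpha}(\bar\Omega)}\le C,
\end{equation}
where now $C$ and $\alpha\in(0,\alpha_0]$ depend only on $n,k,\Omega,V$ and upper bounds for $\|\psi\|_{C^2}$, $\|\varphi\|_{C^3}$ and $1/\min\psi$. The tensors $A[u]$ stay in a compact subset of $\Gamma_k$. Hence $I$ is closed.

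The linearization of \eqref{eq:path} in the direction $(Vv,\theta)$ is
\[
 (v,\theta)\longmapsto\Bigl(F^{ij}(Vv_{ij}+2V_iv_j),\ Vv_\nu-\theta,\ \int_\Omega v\Bigr),
\]
acting from $C^{2,\alpha}(\bar\Omega)\times\RR$ to $C^\alpha(\bar\Omega)\times C^{1,\alpha}(\Sigma)\times\RR$. It is injective by Step~1. Replacing its last two components by $Vv_\nu+v$ and $\theta$ changes it by a compact operator and makes it invertible, by the solvability of the linear Robin problem \cite[Theorem~6.31]{GT}. So the linearization is invertible. The implicit function theorem and Proposition~\ref{prop:regularity} show that $I$ is open. Thus $1\in I$, and \eqref{eq:main} is solvable.

For general $f$, approximate $\psi$ in $C^2(\bar\Omega)$ by smooth positive functions. The corresponding solutions satisfy \eqref{eq:uniform} uniformly, and $A[u]$ again stays in a compact subset of $\Gamma_k$. A subsequence converges in $C^3(\bar\Omega)\times\RR$ to a $k$-admissible solution of \eqref{eq:main} with $u\in C^{3,\alpha}(\bar\Omega)$.\qed

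\begin{thebibliography}{99}

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{DK} S. Dinew and S. Ko\l odziej, \emph{Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. \textbf{139} (2017), 403--415.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GS} B. Guan and J. Spruck, \emph{Hypersurfaces of constant curvature in hyperbolic space II}, J. Eur. Math. Soc. \textbf{12} (2010), 797--817.

\bibitem{HLWX} Y. Hu, H. Li, Y. Wan and B. Xu, \emph{Affine isoperimetric type inequalities for static convex domains in hyperbolic space}, arXiv:2504.15677.

\bibitem{LT} G. M. Lieberman and N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{295} (1986), 509--546.

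\bibitem{LinT} M. Lin and N. S. Trudinger, \emph{On some inequalities for elementary symmetric functions}, Bull. Austral. Math. Soc. \textbf{50} (1994), 317--326.

\bibitem{LTU} P.-L. Lions, N. S. Trudinger and J. Urbas, \emph{The Neumann problem for equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. \textbf{39} (1986), 539--563.

\bibitem{Lyu} Y. Lyu, \emph{On the Neumann problem for the $k$-Hessian equation in uniformly convex domains}, arXiv:2612.06290.

\bibitem{MQ} X.-N. Ma and G. Qiu, \emph{The Neumann problem for Hessian equations}, Comm. Math. Phys. \textbf{366} (2019), 1--28.

\bibitem{QX} G. Qiu and C. Xia, \emph{Classical Neumann problems for Hessian equations and Alexandrov--Fenchel's inequalities}, Int. Math. Res. Not. (2019), 6285--6303.

\bibitem{Reilly} R. C. Reilly, \emph{Geometric applications of the solvability of Neumann problems on a Riemannian manifold}, Arch. Rational Mech. Anal. \textbf{75} (1980), 23--29.

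\bibitem{Tru} N. S. Trudinger, \emph{On degenerate fully nonlinear elliptic equations in balls}, Bull. Austral. Math. Soc. \textbf{35} (1987), 299--307.

\bibitem{Val} F. A. Valentine, \emph{Convex Sets}, McGraw-Hill, 1964.

\bibitem{Weng} L. Weng, \emph{Neumann problem for Hessian equation and geometric inequalities in hyperbolic space}, arXiv preprint, November 2026.

\bibitem{Xia} C. Xia, \emph{A Minkowski type inequality in space forms}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~96.

\end{thebibliography}

\end{document}
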